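\documentclass[11pt,reqno]{amsproc}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BH}{\boldsymbol B(\mathcal H)}

\title[An elementary proof of the reduced Embry characterization]
{An elementary proof of the reduced Embry\\
characterization of quasinormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pietrzycki recently showed that a bounded Hilbert space operator $A$ is
quasinormal as soon as
\[
  A^{*m}A^m\ge(A^*A)^m
  \quad\text{and}\quad
  A^{*n}A^n\le(A^*A)^n
\]
for some integers $2\le m<n$. We give a short, self-contained proof,
made of one algebraic identity and a continuity argument. It uses no
operator monotone functions, operator means, polar decompositions or
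earlier criteria for quasinormality. The proof still works when $A^*A$
is replaced by any operator $B\ge A^*A$, so it also gives the flatness
theorem for operators of class $\mathcal A$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $A$ be a bounded operator on a complex Hilbert space $\mathcal H$.
Following Brown \cite{Brown}, one calls $A$ \emph{quasinormal} when it
commutes with $A^*A$. By a theorem of Embry \cite[p.~63]{Embry}, this
property is equivalent to the system of equations
\begin{equation}\label{eq:embry}
  A^{*r}A^r=(A^*A)^r,\qquad r=2,3,\ldots.
\end{equation}
Deciding which of these equations suffice is known as the reduced Embry
problem (see \cite[Problem~1.4]{PS21}).

One equation is never enough, as Jab\l{}o\'nski, Jung and Stochel showed
in \cite[Example~5.5]{JJS}. The pair of exponents $\{2,3\}$ has long been
known to suffice (see \cite[p.~135]{JJS}). Further sufficient sets, all
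with some additive structure, were found by Uchiyama
\cite[Theorem~2.1]{Uch} and Pietrzycki \cite[Theorem~3.11]{P18}, and the
pairs $\{2,n\}$ are covered by a result of Pietrzycki and Stochel
\cite[Theorem~4.1]{PS23}. The problem was then settled by the following
theorem.

\begin{theorem}[{Pietrzycki \cite[Theorems~1.1 and~1.2]{P26}}]
\label{thm:embry}
For $A\in\BH$ and integers $2\le m<n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is quasinormal;
\item[(ii)] $A^{*m}A^m=(A^*A)^m$ and $A^{*n}A^n=(A^*A)^n$;
\item[(iii)] $A^{*m}A^m\ge(A^*A)^m$ and $A^{*n}A^n\le(A^*A)^n$.
\end{enumerate}
\end{theorem}

The proof in \cite{P26}, the only one known to us, has four parts. An
interpolation estimate is derived from Hansen's inequality \cite{Han} or
from the Kubo--Ando theory of means \cite{KA}. An extremal argument for
$n$ optimal exponents then reduces the problem to the case $n=m+1$. That
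case is treated with the polar decomposition and Hansen's inequality.
Finally, quasinormality is obtained from the criterion
\cite[Theorem~1.6]{PS23}, whose proof there rests on a characterization
of spectral measures by two moments.

The aim of this note is to prove Theorem~\ref{thm:embry} without these
tools. The same argument gives a more general statement at no extra cost.

\begin{theorem}\label{thm:main}
Suppose that $A,B\in\BH$ and integers $2\le m<n$ satisfy
\begin{equation}\label{eq:hyp}
  A^*A\le B,\qquad B^m\le A^{*m}A^m,\qquad A^{*n}A^n\le B^n.
\end{equation}
Then $B=A^*A$ and $A$ is quasinormal.
\end{theorem}

The case where $n=m+1$ and the last two inequalities in \eqref{eq:hyp}
are equalities is \cite[Proposition~4.1]{P26}. Consequently,
Theorem~\ref{thm:main} also yields the other main result of that paper,
which answers \cite[Problem~4.2]{PS23}. It concerns operators of
\emph{class $\mathcal A$}, that is, those with
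$A^*A\le(A^{*2}A^2)^{1/2}$.

\begin{theorem}[{Pietrzycki \cite[Theorem~1.3]{P26}}]\label{thm:flat}
An operator $A\in\BH$ of class $\mathcal A$ is quasinormal provided that
$(A^{*m}A^m)^{1/m}=(A^{*(m+1)}A^{m+1})^{1/(m+1)}$ for some integer
$m\ge2$.
\end{theorem}

Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:embry}
and~\ref{thm:main}, and Section~\ref{sec:flat} that of
Theorem~\ref{thm:flat}.

Our method is to enlarge $B$ to $Q=(B^m+\varepsilon I)^{1/m}$ and to
decrease $\varepsilon$ for as long as certain finitely many inequalities
remain true. The three-term identity \eqref{eq:identity} shows that they
are all strict while $\varepsilon>0$, so $\varepsilon$ reaches $0$. At
$\varepsilon=0$ the same identity shows that $BA-AB=0$.

Several ideas are borrowed. From \cite{P26} we take the plan of bounding
all the moments $A^{*r}A^r$, $r\le n$, from above by an extremal
argument, and the separate treatment of $r\le n-m$ and $r>n-m$. The
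auxiliary operator $B$ comes from \cite{P18,PS23,P26}. The identity
\eqref{eq:identity} is a weighted form of the familiar expansion of
$C^*C$, where $C=(A^*A)A-A(A^*A)$, which settles the pair $\{2,3\}$.
Part (i) of Lemma~\ref{lem:key} uses a standard observation on Lyapunov
inequalities, and part (ii) is an elementary relative of the intertwining
theorem \cite[Theorem~1.4]{PS23}.

\subsection*{AI Disclosure}
This note, including its proofs, was produced by an AI system (Claude).

\section{Preliminaries}\label{sec:preliminaries}

We write $\BH$ for the algebra of bounded linear operators on
$\mathcal H$ and $I$ for the identity, and we put $X^0=I$ for every
$X\in\BH$. An operator $X$ is \emph{positive} if $X\ge0$. The notation
$X\succ0$ means that $X\ge\delta I$ for some $\delta>0$; equivalently,
$X$ is positive and invertible.

Apart from the continuous functional calculus, we need only three basic
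facts. Among selfadjoint operators, the condition $X\ge0$ is closed in
norm and the condition $X\succ0$ is open. A selfadjoint operator which is
bounded below, in the sense that $\|Xh\|\ge c\|h\|$ for some $c>0$ and
all $h$, is invertible. If $X\ge0$ and $\langle Xh,h\rangle=0$, then
$Xh=0$.

\section{Proofs of Theorems~\ref{thm:embry} and~\ref{thm:main}}
\label{sec:main}

The lemma below says that, along a certain sequence of positive
operators, invertibility passes forward and vanishing passes backward.

\begin{lemma}\label{lem:key}
Let $T,R,Q\in\BH$ with $R,Q\ge0$, and let $j\ge1$ and $m\ge2$ be
integers. Suppose that
\[
  X_s:=Q^{j+s}-T^*R^sT\ge0,\qquad s=0,1,\ldots,m.
\]
\begin{enumerate}
\item[(i)] If $Q\succ0$ and $X_0\succ0$, then $X_s\succ0$ for all $s<m$.
\item[(ii)] If $X_{m-1}=0$, then $T^*T=Q^j$ and $RT=TQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=RT-TQ$ and let $1\le s\le m-1$. Expanding
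\[
  C^*R^{s-1}C=T^*R^{s+1}T-T^*R^sTQ-QT^*R^sT+QT^*R^{s-1}TQ
\]
and using the definition of $X_{s-1}$, $X_s$ and $X_{s+1}$, we get
\begin{equation}\label{eq:identity}
  QX_s+X_sQ=QX_{s-1}Q+X_{s+1}+C^*R^{s-1}C.
\end{equation}
All three terms on the right are positive.

(i) If $X_{s-1}\ge\delta I$ with $\delta>0$, then \eqref{eq:identity}
gives
\[
  \delta\|Qh\|^2\le2\operatorname{Re}\langle X_sh,Qh\rangle
  \le2\|X_sh\|\,\|Qh\|,\qquad h\in\mathcal H.
\]
As $Q$ is invertible, $X_s$ is bounded below, so $X_s\succ0$. The
assertion follows by induction on $s$.

(ii) If $X_s=0$, then all three terms on the right of
\eqref{eq:identity} are zero. In particular, $X_{s-1}$ vanishes on the
range of $Q$. It vanishes on the kernel of $Q$ too, because
$0\le X_{s-1}\le Q^{j+s-1}$. Hence $X_{s-1}=0$. Descending from $s=m-1$,
we reach $X_1=X_0=0$. Thus $T^*T=Q^j$, and \eqref{eq:identity} with $s=1$
gives $C^*C=0$.
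\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=n-m$ and $\Phi(X)=A^*XA$. The linear map $\Phi$ preserves order,
and \eqref{eq:hyp} reads
\[
  \Phi(I)\le B,\qquad B^m\le\Phi^m(I),\qquad \Phi^n(I)\le B^n.
\]
For $\varepsilon\ge0$, let $Q=(B^m+\varepsilon I)^{1/m}$ and consider the
finitely many selfadjoint operators
\begin{equation}\label{eq:family}
\begin{aligned}
  D_r&=Q^r-\Phi^r(I), &\qquad&1\le r\le n,\\
  Y_{j,s}&=Q^{j+s}-\Phi^j(B^s), &&1\le j\le k,\quad 0\le s\le m,\\
  Z_s&=Q^{k+s}-\Phi^k(Q^s), &&0\le s\le m.
\end{aligned}
\end{equation}
They are norm continuous in $\varepsilon$. They are all positive for
large $\varepsilon$, since $\varepsilon^{-1/m}Q\to I$ as
$\varepsilon\to\infty$ and in each difference the second term is of lower
order than the first. Fix the least $\varepsilon\ge0$ for which they are
all positive.

Suppose that $\varepsilon>0$, so that $Q\succ0$ and $Q-B\succ0$. We claim
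that every operator in \eqref{eq:family} is then $\succ0$.

To begin with, $D_1\ge Q-B\succ0$. If $1\le j\le k$ and
$Y_{j,0}=D_j\succ0$, then Lemma~\ref{lem:key}(i), with $T=A^j$ and $R=B$,
gives $Y_{j,s}\succ0$ for $s<m$. Since $\Phi(I)\le B$ and $m\ge2$, it
follows that $D_{j+1}\ge Y_{j,1}\succ0$. By induction, $D_j\succ0$ and
$Y_{j,s}\succ0$ for all $j\le k$ and $s<m$.

In particular $Z_0=D_k\succ0$, so Lemma~\ref{lem:key}(i), with $T=A^k$
and $R=Q$, gives $Z_s\succ0$ for $s<m$. Moreover,
$\Phi^k(B^m)\le\Phi^n(I)\le B^n\le Q^kB^m$, where the last inequality is
one between functions of $B$. Therefore
\[
  Z_m=\bigl(Q^kB^m-\Phi^k(B^m)\bigr)+\varepsilon D_k\succ0.
\]
For the remaining operators we have, in turn,
\begin{align*}
  D_{k+s}&=Z_s+\Phi^k(D_s)\succ0, &&1\le s\le m,\\
  Y_{j,m}&\ge Q^{j+m}-\Phi^j(\Phi^m(I))=D_{j+m}\succ0, &&1\le j\le k.
\end{align*}
This proves the claim. By continuity, the operators \eqref{eq:family}
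stay positive when $\varepsilon$ is slightly decreased, contrary to its
minimality.

Hence $\varepsilon=0$ and $Q=B$. Now $Y_{1,s}=B^{s+1}-A^*B^sA\ge0$ for
$0\le s\le m$, while
\[
  Y_{1,m-1}=B^m-\Phi(B^{m-1})
  \le\Phi^m(I)-\Phi(B^{m-1})=-\Phi(D_{m-1})\le0.
\]
So $Y_{1,m-1}=0$. Lemma~\ref{lem:key}(ii), with $T=A$, $R=Q=B$ and $j=1$,
gives $A^*A=B$ and $BA=AB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embry}]
If $A$ commutes with $A^*A$, then $A^*(A^*A)^rA=(A^*A)^{r+1}$ for all
$r$, and \eqref{eq:embry} follows by induction. Thus (i) implies (ii).
Clearly (ii) implies (iii). That (iii) implies (i) is
Theorem~\ref{thm:main} with $B=A^*A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:flat}}\label{sec:flat}

Here, and only here, we quote an outside result: if $A$ is of class
$\mathcal A$, then the sequence $(A^{*r}A^r)^{1/r}$, $r=1,2,\ldots$, is
increasing (see \cite[Theorem~2.2]{PS23} and the original sources given
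there).

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $B=(A^{*m}A^m)^{1/m}$. The result just quoted gives $A^*A\le B$. We
have $A^{*m}A^m=B^m$ by definition and $A^{*(m+1)}A^{m+1}=B^{m+1}$ by
assumption. Hence Theorem~\ref{thm:main} applies with $n=m+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown}
A. Brown, \emph{On a class of operators},
Proc. Amer. Math. Soc. \textbf{4} (1953), 723--728.

\bibitem{Embry}
M. R. Embry, \emph{A generalization of the Halmos--Bram criterion for
subnormality}, Acta Sci. Math. (Szeged) \textbf{35} (1973), 61--64.

\bibitem{Han}
F. Hansen, \emph{An operator inequality},
Math. Ann. \textbf{246} (1980), 249--250.

\bibitem{JJS}
Z. J. Jab\l{}o\'nski, I. B. Jung and J. Stochel,
\emph{Unbounded quasinormal operators revisited},
Integral Equations Operator Theory \textbf{79} (2014), 135--149.

\bibitem{KA}
F. Kubo and T. Ando, \emph{Means of positive linear operators},
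Math. Ann. \textbf{246} (1980), 205--224.

\bibitem{P18}
P. Pietrzycki, \emph{Reduced commutativity of moduli of operators},
Linear Algebra Appl. \textbf{557} (2018), 375--402.

\bibitem{P26}
P. Pietrzycki, \emph{Reduced Embry characterizations of quasinormal
operators}, preprint, 2026, arXiv:2610.17303.

\bibitem{PS21}
P. Pietrzycki and J. Stochel, \emph{Subnormal $n$th roots of quasinormal
operators are quasinormal}, J. Funct. Anal. \textbf{280} (2021), 109001.

\bibitem{PS23}
P. Pietrzycki and J. Stochel, \emph{On $n$th roots of bounded and
unbounded quasinormal operators}, Ann. Mat. Pura Appl. \textbf{202}
(2023), 1313--1333; arXiv:2103.09961.

\bibitem{Uch}
M. Uchiyama, \emph{Operators which have commutative polar
decompositions}, Oper. Theory Adv. Appl. \textbf{62} (1993), 197--208.

\end{thebibliography}

\end{document}
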